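\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\A}{{\EuScript A}}
\newcommand{\B}{{\EuScript B}}
\newcommand{\C}{{\EuScript C}}
\newcommand{\Z}{{\EuScript Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\da}{\downarrow}
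\newcommand{\lra}{\longrightarrow}
\newcommand{\pf}{\noindent{\sl Proof:} }

\title{$N$-spherical functors and three-term recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dyckerhoff, Kapranov and Schechtman showed that a functor of stable $\infty$-categories is $N$-spherical exactly when the semi-orthogonal decomposition glued along it is $N$-periodic. We give a short proof. Objects of the glued category are viewed as solutions of a three-term recurrence made of triangles, and each iterated orthogonal consists of the solutions vanishing at one place. Solving forwards from a zero produces the higher cotwist, and solving backwards produces the higher twist. The two vanishing conditions which define $N$-sphericity thus become the two inclusions between one pair of subcategories. An example shows that periodicity must refer to the decompositions, and not just to the left orthogonals.
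\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this note is to deduce the main theorem of \cite{DKS} from a categorical form of the recurrence satisfied by Euler's continuants.

\paragraph{Higher twists and periodicity.}
Let $F:\A_0\to\A_1$ be an exact functor of stable $\infty$-categories, with iterated right adjoints $F=F_0\dashv F_1\dashv F_2\dashv\cdots$. Dyckerhoff, Kapranov and Schechtman arrange the units and the counits into cubes, whose totalizations are the higher cotwists $\EE^n(F)$ and twists $\EE_n(F)$. They call $F$ {\em $N$-spherical} when both vanish for $n=N-1$. On the other hand, the arrows $F(x_0)\to x_1$ form a stable $\infty$-category $\A_0\oplus_F\A_1$, which has a semi-orthogonal decomposition (SOD) $(\A_0,\A_1)$. Their theorem \cite[Th.~4.2.1]{DKS} is that $F$ is $N$-spherical if and only if this SOD is $N$-periodic. It is Theorem \ref{thm:main} below.

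\paragraph{A recurrence made of triangles.}
By alternately taking adjoint arrows and (co)fibers, we extend an arrow $F(x_0)\to x_1$ to a sequence of triangles
\[
x_{k-1}\lra F_k(x_k)\lra x_{k+1},\qquad k=0,1,2,\dots
\]
Let $\Z_k\subset\A_0\oplus_F\A_1$ be defined by $x_k=0$. The $\Z_k$ are the iterated orthogonals, and we show that
\[
\EE^n(F)=0\iff \Z_{-1}\subset\Z_n,\qquad\qquad \EE_n(F)=0\iff\Z_n\subset\Z_{-1}.
\]
The theorem follows by putting $n=N-1$. The first equivalence is read off from one commutative square, and the second is the first for the opposite categories.

\paragraph{The meaning of periodicity.}
In the statement of \cite[Th.~4.2.1]{DKS}, periodicity is written as the equality ${}^{\perp N}\A_0=\A_0$ for the $N$-fold left orthogonal. The proof there treats consecutive orthogonals as SODs, and we make this part of the definition. This is necessary: under the printed hypotheses, the equality alone does not imply $N$-sphericity (Example \ref{ex:torsion}). Proposition \ref{prop:bare} gives two versions in which an equality of orthogonals does suffice, one of them under exactly the hypotheses of \cite{DKS}.

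\paragraph{Relation to other work.}
For $N=4$ the theorem goes back to Halpern-Leistner and Shipman \cite{HLS}; see \cite{DKSS} for the stable setting and \cite{Ku} for the description of spherical functors by vanishing conditions. The only proof we know for general $N$ is that of \cite{DKS}. It uses the lax additivity theorem of \cite{CDW} to write mutations as lax $2\times2$ matrices. It then computes a product of $N$ such matrices, keeping track of four functors and four transformations, and finally converts a cotwist into a twist by passing to the adjoint of a cube. We need none of these steps, and no result of \cite{DKS} is assumed. We also use the adjoints only up to $F_{N-2}$, whereas the matrix product involves $F_N$.

The ingredients of our argument have precedents. One step of the recurrence is the mutation formula of \cite[\S 4.2]{DKS}. It is a reflection functor in the sense of \cite{BGP}, in the stable form studied in \cite{DJW}. The triangles constructed in \S\ref{subsec:cont} are the Fibonacci triangles of \cite[(3.3.2)]{DKS}. The adjointness between their arrows is what Coulembier and Etingof \cite[\S 2.1]{CE} use to {\em define} continuant complexes in monoidal categories; here we derive it from the cubes. A numerical recurrence of the same kind underlies the dimension sequences of bimodules in \cite{DRS}. What we add is the use of the recurrence from both ends, which turns each vanishing condition into an inclusion.

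\paragraph{Organization of the paper.}
Section \ref{sec:decat} gives the linear algebra model of the argument, and Section \ref{sec:back} recalls the definitions. The proof occupies Section \ref{sec:rec} and \S\ref{subsec:main}. The hypotheses are discussed in \S\ref{subsec:hyp}, which the proof does not use.

\section{Decategorified picture: a boundary value problem}\label{sec:decat}

Let $V_k$ be vector spaces depending only on $k$ modulo $2$, and let $f_k:V_k\to V_{k+1}$ be linear maps. Consider the recurrence
\[
x_{k-1}+x_{k+1}=f_k(x_k),\qquad x_k\in V_k,\quad 0\le k\le n-1.
\]
Any two consecutive terms can be chosen freely and determine the solution. Euler's signed continuants are the noncommutative polynomials given by $E_0=1$, $E_1(t)=t$ and
\[
E_{m}(t_1,\dots,t_m)=t_1E_{m-1}(t_2,\dots,t_m)-E_{m-2}(t_3,\dots,t_m).
\]
Solving from the left end, or from the right end, we find
\[
\begin{aligned}
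x_{-1}=0\ &\Longrightarrow\ x_n=E_n(f_{n-1},\dots,f_0)\,x_0,\\
x_n=0\ &\Longrightarrow\ x_{-1}=E_n(f_0,\dots,f_{n-1})\,x_{n-1}.
\end{aligned}
\]
So both continuants vanish precisely when the boundary conditions $x_{-1}=0$ and $x_n=0$ single out the same solutions. We will repeat this argument with triangles in place of sums.

\section{Semi-orthogonal decompositions and higher twists}\label{sec:back}

\subsection{SODs and comma categories}

We work with quasi-categories, as in \cite{HTT,HA}. Subcategories are full and closed under isomorphism. A {\em triangle} in a stable $\infty$-category is a cofiber sequence or, equivalently, a fiber sequence. Adjoints of exact functors are exact.

\paragraph{Periodic SODs.}
A pair $(\B_0,\B_1)$ of stable subcategories of a stable $\infty$-category $\C$ is an {\em SOD} if $\Map(b_1,b_0)$ is contractible for all $b_i\in\B_i$, and each $c\in\C$ fits into a triangle $b_1\to c\to b_0$ with $b_i\in\B_i$. Either member then determines the other: $\B_1={}^\perp\B_0$ is the left orthogonal of $\B_0$, and $\B_0=\B_1^\perp$ is the right orthogonal of $\B_1$.

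\begin{defi}\label{def:per}
An SOD $(\B_0,\B_1)$ is {\em $N$-periodic} if the iterated left orthogonals $\B_k={}^{\perp k}\B_0$ form SODs $(\B_k,\B_{k+1})$, and $\B_N=\B_0$. Equivalently, it extends to an $N$-periodic sequence $(\B_k)_{k\in\ZZ}$ in which every $(\B_k,\B_{k+1})$ is an SOD.
\end{defi}

\paragraph{Comma categories.}
For exact functors $P,R$ with a common target, let $(P\da R)$ be the stable $\infty$-category of triples $(x,y,Px\to Ry)$. Its triangles are computed componentwise, and its mapping spaces are the homotopy pullbacks
\begin{equation}\label{eq:map}
\Map\bigl((x,y),(x',y')\bigr)\simeq\Map(x,x')\times_{\Map(Px,Ry')}\Map(y,y'),
\end{equation}
where the arrows are omitted from the notation. We write the name of a category for its identity functor. Thus the category glued along $F:\A_0\to\A_1$ is
\[
\A_0\oplus_F\A_1=(F\da\A_1),
\]
with $\A_0$ and $\A_1$ embedded as the objects $(x,0)$ and $(0,y)$. We need three standard facts.

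\begin{lem}\label{lem:comma}
(a) The pair $(\{y=0\},\{x=0\})$ is an SOD of $(P\da R)$.

\smallskip
(b) For an exact $G:\A\to\B$, taking the cofiber of $b\to Ga$ gives an equivalence $(\B\da G)\simeq(G\da\B)$ over $\A$.

\smallskip
(c) If $G\dashv H$, with unit $e$, then sending $v:Ga\to b$ to the adjoint arrow $H(v)\circ e:a\to Hb$ gives an equivalence $(G\da\B)\simeq(\A\da H)$ over $\A\times\B$.
\end{lem}

\pf (a) The space $\Map((0,y),(x',0))$ is contractible by \eqref{eq:map}, and we have the triangle $(0,y)\to(x,y)\to(x,0)$.

(b) Restricting a triangle in $\B$ to either of its two arrows is a trivial fibration onto $\Fun(\Delta^1,\B)$, by \cite[Rem.~1.1.1.7]{HA} and its dual. Take the base change along $G$ at the middle term.

(c) Since $\Map(Ga,b')\simeq\Map(a,Hb')$, the functor is essentially surjective and, by \eqref{eq:map}, fully faithful. \qed

\subsection{Higher twists and cotwists}\label{subsec:twists}

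We recall the definitions of \cite[\S\S 3.1--3.3, 4.1]{DKS}. Let $n\ge1$ and let
\[
F=F_0\dashv F_1\dashv\cdots\dashv F_{n-1},\qquad F_k:\A_k\to\A_{k+1},
\]
be a string of adjoints, where $\A_k$ depends only on $k$ modulo $2$. Denote the units by $e_j:\Id\to F_jF_{j-1}$.

Let $1\le m\le n$. A subset $J\subset\{1,\dots,m-1\}$ is {\em separated} if it contains no two consecutive numbers. For such $J$, let $Q^m(J)$ be the composite $F_{m-1}\cdots F_1F_0$ with the pairs $F_jF_{j-1}$, $j\in J$, erased. Composing the arrows $e_j$, $j\in J$, horizontally with the remaining letters gives a cube with vertices $Q^m(J')$, $J'\subset J$, whose arrows point towards smaller subsets. These cubes agree on common faces. They form a diagram indexed by the separated sets, the {\em Fibonacci cube}.

We complete this diagram to an $(m-1)$-cube $Q^m$ by putting $Q^m(J)=0$ for all other $J$. No arrow leads from a separated vertex to a non-separated one, so this is a left Kan extension. By \cite[Prop.~4.3.2.15]{HTT}, restriction to the separated vertices is therefore an equivalence from the cubes which vanish at the other vertices to the diagrams on the separated ones. In particular, identifications between such cubes, and compatibilities between these identifications, need only be given on the separated vertices.

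To {\em collapse} a direction of a cube is to take the cofibers of the arrows in that direction. This commutes with exact functors. Collapsing all the directions, in any order, gives the total cofiber. The {\em cotwist} $\EE^m(F)$ is the total cofiber of $Q^m$. Dually, the {\em twist} $\EE_m(F)$ is the total fiber of the cube made in the same way from $F_0F_1\cdots F_{m-1}$ and the counits $F_{j-1}F_j\to\Id$. Total fibers and total cofibers differ by a shift, so the choice between them does not affect vanishing.

\begin{defi}
Let $N\ge2$ and suppose that $F_1,\dots,F_{N-2}$ exist. The functor $F$ is {\em $N$-spherical} if $\EE^{N-1}(F)=0$ and $\EE_{N-1}(F)=0$.
\end{defi}

The definition in \cite{DKS} also asks that $F_{N-1}$ exist. This turns out to be automatic, see Proposition \ref{prop:adj}.

\section{The categorical recurrence}\label{sec:rec}

In this section we fix a string $F=F_0\dashv\cdots\dashv F_{n-1}$, $n\ge 1$, and put $\C=\A_0\oplus_F\A_1$.

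\subsection{Solutions and orthogonals}

\begin{defi}
A {\em solution} consists of objects $x_k\in\A_k$, $-1\le k\le n$, and triangles
\[
x_{k-1}\xrightarrow{\ u_k\ }F_k(x_k)\xrightarrow{\ v_k\ }x_{k+1},\qquad 0\le k\le n-1,
\]
such that, for $k\ge1$, the arrow $u_k$ is adjoint to $v_{k-1}$, i.e., $u_k\simeq F_k(v_{k-1})\circ e_k$.
\end{defi}

Parts (b) and (c) of Lemma \ref{lem:comma}, used alternately, give equivalences
\begin{equation}\label{eq:chain}
(\A_{-1}\da F_0)\simeq(F_0\da\A_1)\simeq(\A_0\da F_1)\simeq(F_1\da\A_2)\simeq\cdots\simeq(F_{n-1}\da\A_n).
\end{equation}
The conditions on a solution say that its arrows $u_0,v_0,u_1,v_1,\dots,v_{n-1}$ correspond to each other under \eqref{eq:chain}. Hence {\em any one of these arrows can be prescribed freely, and it determines the others up to isomorphism}.

The second category in \eqref{eq:chain} is $\C$, and we identify all the others with it. So an object of $\C$ has terms $x_{-1},\dots,x_n$, and we put
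\[
\Z_k=\{x_k=0\}\subset\C,\qquad -1\le k\le n.
\]
In particular, $\Z_1=\A_0$ and $\Z_0=\A_1$ as subcategories of $\C$.

\begin{prop}\label{prop:sod}
For $-1\le k\le n-1$, the pair $(\Z_{k+1},\Z_k)$ is an SOD of $\C$.
\end{prop}

\pf For $k\ge0$ apply Lemma \ref{lem:comma}(a) to the category $(F_k\da\A_{k+1})$ of the arrows $v_k$. For $k=-1$ apply it to the category $(\A_{-1}\da F_0)$ of the arrows $u_0$. \qed

\subsection{Continuants as solutions}\label{subsec:cont}

\begin{prop}\label{prop:cont}
Let $(x_k)$ be a solution.

\smallskip
(a) If $x_{-1}=0$, then $x_n\simeq\EE^n(F)(x_0)$.

\smallskip
(b) If $x_n=0$, then $x_{-1}\simeq\EE_n(F)(x_{n-1})$.
\end{prop}

\pf (a) Write $\EE^m=\EE^m(F)$, and put $\EE^{0}=\Id$, $\EE^{-1}=0$. We will construct triangles of functors
\begin{equation}\label{eq:tri}
\EE^{m-1}\xrightarrow{\ u_m\ }F_m\EE^m\xrightarrow{\ v_m\ }\EE^{m+1},\qquad 0\le m\le n-1,
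\end{equation}
with $u_m\simeq F_m(v_{m-1})\circ e_m$ for $m\geq 1$. This suffices: evaluated at $x_0$, they form a solution with first arrow $0\to F_0(x_0)$, and the given solution has the same first arrow.

For $m=0$ take $v_0$ to be the identity of $F_0$. For $m\ge1$, collapse the directions $1,\dots,m-1$ of $Q^{m+1}$, in this order. The face $\{m\notin J\}$ of this cube is $F_mQ^m$, so what remains is an arrow
\[
u_m:Y_m\lra F_m\EE^m
\]
with cofiber $\EE^{m+1}$. Let $v_m$ be the map to the cofiber. We have to identify $Y_m$ and $u_m$.

For $m=1$ the arrow is $e_1:\Id\to F_1F_0$, as required. For $m\ge2$, stop collapsing one step earlier. This leaves a square, in which we draw the direction $m-1$ horizontally:
\[
\begin{tikzcd}[column sep=huge]
0 \ar[r] \ar[d] & \EE^{m-1} \ar[d, "e_m"] \\
F_mY_{m-1} \ar[r, "F_m(u_{m-1})"] & F_mF_{m-1}\EE^{m-1}.
\end{tikzcd}
\]
Indeed, the upper left corner comes from the sets $J$ containing both $m-1$ and $m$, none of which is separated. The bottom row comes from the face $\{m\notin J\}$, which is $F_mQ^m$. The right column comes from the face $\{m-1\notin J\}$, which is the morphism of cubes $e_m:Q^{m-1}\to F_mF_{m-1}Q^{m-1}$. On the separated vertices these descriptions of the two faces, and their agreement on the intersection, hold by the definition of $Q^{m+1}$. By \S\ref{subsec:twists} this is all that needs checking.

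Now take the cofibers of the rows. The top row gives $Y_m\simeq\EE^{m-1}$. The bottom row gives $F_m\EE^m$, the map to this cofiber being $F_m(v_{m-1})$. So the induced arrow $u_m$ is $F_m(v_{m-1})\circ e_m$. This proves \eqref{eq:tri}.

\smallskip
(b) Pass to the opposite categories and reverse the numbering. The functors $G_k=F_{n-1-k}^{\op}$ form a string $G_0\dashv\cdots\dashv G_{n-1}$ whose units are the counits of the original string. Hence $\EE^n(G_0)=\EE_n(F)^{\op}$. The objects $y_k=x_{n-1-k}$ form a solution for the new string, with the roles of $u$ and $v$ exchanged. Since $y_{-1}=x_n$, $y_0=x_{n-1}$ and $y_n=x_{-1}$, part (a) for this solution is the claim. \qed

\begin{cor}\label{cor:incl}
We have $\EE^n(F)=0$ if and only if $\Z_{-1}\subset\Z_n$, and $\EE_n(F)=0$ if and only if $\Z_n\subset\Z_{-1}$.
\end{cor}

\pf Since $u_0$ can be prescribed, every object of $\A_0$ is the term $x_0$ of a solution with $x_{-1}=0$. Since $v_{n-1}$ can be prescribed, every object of $\A_{n-1}$ is the term $x_{n-1}$ of a solution with $x_n=0$. Now apply Proposition \ref{prop:cont}. \qed

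\section{Periodic SODs and $N$-spherical functors}

\subsection{The periodicity theorem}\label{subsec:main}

\begin{thm}\label{thm:main}
Let $N\ge2$, and let $F:\A_0\to\A_1$ be an exact functor of stable $\infty$-categories which has iterated right adjoints $F_1,\dots,F_{N-2}$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $F$ is $N$-spherical.
\item[(ii)] The SOD $(\A_0,\A_1)$ of $\A_0\oplus_F\A_1$ is $N$-periodic.
\item[(iii)] $\Z_{N-1}=\Z_{-1}$.
\end{itemize}
\end{thm}

\pf Take $n=N-1$. Corollary \ref{cor:incl} shows that (i) is equivalent to (iii). Proposition \ref{prop:sod} provides $N$ consecutive SODs
\[
(\Z_{N-1},\Z_{N-2}),\ \dots,\ (\Z_1,\Z_0)=(\A_0,\A_1),\ (\Z_0,\Z_{-1}).
\]
If (iii) holds, they close up into a cycle, which gives (ii). Conversely, let $(\B_k)_{k\in\ZZ}$ be an $N$-periodic sequence as in Definition \ref{def:per}, with $(\B_0,\B_1)=(\A_0,\A_1)$. Either member of an SOD determines the other, so $\Z_k=\B_{1-k}$ for $-1\le k\le N-1$. Therefore $\Z_{N-1}=\B_{2-N}=\B_2=\Z_{-1}$. \qed

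\subsection{Discussion of the hypotheses}\label{subsec:hyp}

\paragraph{Existence of adjoints.}
The following fact is known, cf.\ \cite[\S 2.5]{DKSS} and \cite[\S 4.1]{DKS}. It shows that our definition of $N$-sphericity agrees with that of \cite{DKS}.

\begin{prop}\label{prop:adj}
If the SOD $(\A_0,\A_1)$ of $\A_0\oplus_F\A_1$ is $N$-periodic, then $F$ has right adjoints of all orders.
\end{prop}

\pf Suppose that $F_0,\dots,F_k$ exist. As in the last proof, $\Z_{k+1}=\B_{-k}$. This is the second member of the SOD $(\B_{-k-1},\B_{-k})$, so its inclusion has a right adjoint $r$. In the model $(F_k\da\A_{k+1})$ of the glued category, $\Z_{k+1}$ consists of the objects $(a,0)$, and we identify it with $\A_k$. By \eqref{eq:map} we have, naturally in $a$,
\[
\Map(F_ka,b)\simeq\Map\bigl((a,0),(0,b[1])\bigr)\simeq\Map\bigl(a,r(0,b[1])\bigr).
\]
So $F_k$ has a right adjoint. \qed

\paragraph{Equalities of orthogonals.}
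Right adjoints of $F$ produce SODs along the chain of right orthogonals, and left adjoints do so along the chain of left orthogonals. This gives two versions of the theorem in which only an equality is imposed.

\begin{prop}\label{prop:bare}
(a) Suppose that $F$ has $N-1$ iterated right adjoints. Then it is $N$-spherical if and only if $\A_1^{\perp N}=\A_1$.

\smallskip
(b) Suppose that $F$ has $N-2$ iterated adjoints on each side. Then it is $N$-spherical if and only if ${}^{\perp N}\A_0=\A_0$.
\end{prop}

\pf (a) By Proposition \ref{prop:sod} with $n=N$, we have $\A_1^{\perp N}=\Z_N$, and both $(\Z_N,\Z_{N-1})$ and $(\Z_0,\Z_{-1})$ are SODs. So $\Z_N=\Z_0$ if and only if $\Z_{N-1}=\Z_{-1}$.

(b) Apply Proposition \ref{prop:sod} to the string $F_{2-N}\dashv\cdots\dashv F_0$ of left adjoints. It shows that $({}^{\perp k}\A_0,{}^{\perp(k+1)}\A_0)$ is an SOD for $0\le k\le N-1$. So the equality is equivalent to $N$-periodicity. \qed

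\medskip

With right adjoints only, $N$-sphericity implies ${}^{\perp N}\A_0=\A_0$ by Theorem \ref{thm:main}, but the converse fails.

\begin{ex}\label{ex:torsion}
Let $N=3$. Let $\A_1$ be the derived $\infty$-category of abelian groups, and let $F$ be the inclusion of the subcategory $\A_0$ of complexes with torsion homology. Put $K=(\QQ/\ZZ)[-1]$, so that there is a triangle $K\to\ZZ\to\QQ$. Then $F$ has the two right adjoints required in \cite[Th.~4.2.1]{DKS}, namely
\[
F_1=K\otimes^L(-),\qquad F_2=R\Hom(K,-)|_{\A_0}.
\]
It is not $3$-spherical, because $\EE_2(F)(\ZZ)=\Fib(K\to\ZZ)=\QQ[-1]\ne0$.

By Proposition \ref{prop:sod}, ${}^{\perp2}\A_0=\Z_{-1}$. Up to isomorphism, its objects are the triples $(t,t,\Id)$ with $t\in\A_0$. By \eqref{eq:map},
\[
\Map\bigl((x_0,x_1),(t,t,\Id)\bigr)\simeq\Map(x_1,t).
\]
For $t=(\QQ/\ZZ)[i]$, the group $\pi_0$ of this space is $\Hom(H_i(x_1),\QQ/\ZZ)$. Since $\QQ/\ZZ$ is a cogenerator, these groups vanish for all $i$ only if $x_1=0$. Hence ${}^{\perp3}\A_0=\{x_1=0\}=\A_0$.

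So the left orthogonals repeat with period $3$ although $F$ is not $3$-spherical. The pair $({}^{\perp2}\A_0,{}^{\perp3}\A_0)$ is not an SOD.
\end{ex}

\begin{thebibliography}{99}
{\small

\bibitem{BGP} I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev. Coxeter functors and Gabriel's theorem. {\em Russian Math. Surveys} {\bf 28} (1973), no.~2, 17--32.

\bibitem{CDW} M. Christ, T. Dyckerhoff, T. Walde. Complexes of stable $\infty$-categories. arXiv:2301.02606.

\bibitem{CE} K. Coulembier, P. Etingof. $N$-spherical functors and tensor categories. arXiv:2312.03972.

\bibitem{DRS} P. Dowbor, C. M. Ringel, D. Simson. Hereditary Artinian rings of finite representation type. Lecture Notes in Math. {\bf 832}, Springer, 1980, 232--241.

\bibitem{DJW} T. Dyckerhoff, G. Jasso, T. Walde. Generalised BGP reflection functors via the Grothendieck construction. {\em Int. Math. Res. Notices} (2021), no.~20, 15733--15745.

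\bibitem{DKS} T. Dyckerhoff, M. Kapranov, V. Schechtman. $N$-spherical functors and categorification of Euler's continuants. arXiv:2306.13350 (references are to the version of June 2023).

\bibitem{DKSS} T. Dyckerhoff, M. Kapranov, V. Schechtman, Y. Soibelman. Spherical adjunctions of stable $\infty$-categories and the relative S-construction. arXiv:2106.02873.

\bibitem{HLS} D. Halpern-Leistner, I. Shipman. Autoequivalences of derived categories via geometric invariant theory. {\em Adv. Math.} {\bf 303} (2016) 1264--1299.

\bibitem{Ku} A. Kuznetsov. Calabi--Yau and fractional Calabi--Yau categories. {\em J. Reine Angew. Math.} {\bf 753} (2019) 239--267.

\bibitem{HTT} J. Lurie. Higher Topos Theory. Annals of Mathematics Studies {\bf 170}, Princeton Univ. Press, 2009.

\bibitem{HA} J. Lurie. Higher Algebra. Version of September 2017, available from the author's web page.

}
\end{thebibliography}

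\end{document}
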